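# THE RANK OF A POLYNOMIAL MAP AND THE NUMBER OF PARAMETERS OF ITS IMAGE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many parameters are needed to describe the image of a polynomial map. Over an *arbitrary* field, a variety of dimension $d$ which is the image of some affine space is already the image of $\mathbf A^d$. This answers questions of I. Arzhantsev and F. Forstnerič.

More precisely, if the image of a morphism $f:\mathbf A^N\to X$ has dimension $d$, then after a tame change of coordinates the restriction of $f$ to a coordinate subspace $\mathbf A^d$ has the same image. We also treat real points: every $d$-dimensional polynomial or regular image of $\mathbb R^N$ is such an image of $\mathbb R^{d+1}$, and this bound is sharp for every $d\ge1$.

## 1. Introduction

Let $X$ be a variety of dimension $d$ over an arbitrary field $K$. We show that if some affine space maps onto $X$, then so does $\mathbf A^d$. The question of the least possible dimension of the source was raised by I. Arzhantsev [1] and, for subelliptic varieties, by F. Forstnerič [11].

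More precisely, we prove that every morphism $f:\mathbf A^N\to X$ has the same image as its restriction to a suitable copy of $\mathbf A^d$, where $d$ is the dimension of the image (Theorem 3.1). If $f$ is submersive at some point of a fibre, so is the restriction.

Many varieties are images of affine spaces. Arzhantsev [1] proved this for non-degenerate toric varieties, for homogeneous spaces of connected linear groups without non-constant units, and for varieties covered by affine spaces. Forstnerič [11] showed that a *compact* subelliptic manifold of dimension $d$ is the image of a morphism from $\mathbb C^d$ which is étale somewhere on every fibre. Without compactness, the best result known to us is due to Y. Kusakabe [16] and uses $d+1$ parameters. For the complement of a closed set $Z\subset\mathbf A^d$, the value $d$ was reached by Z. Jelonek [15] for finite subsets of the plane, and by V. Barth [2] when $Z$ lies in a linear subspace of codimension two. We obtain it for all smooth subelliptic varieties and for all $Z$ of codimension at least two (Corollaries 3.3 and 3.4).

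The same question is of interest in real algebraic geometry, where polynomial and regular images of Euclidean spaces have been studied systematically by J. Fernando and J. Gamboa [9, 10]. Let $p(S)$ be the least $m$ such that $S$ is a polynomial image of $\mathbb R^m$. It can exceed $\dim S$. For curves it is at most $2$ whenever it is finite [8]. In higher dimensions we know of no earlier bound in terms of $\dim S$ alone. We prove that $p(S)\le\dim S+1$ whenever $p(S)$ is finite (Theorem 4.3).

Our starting point is the treatment of the *rank* of an endomorphism by A. Belov-Kanel and R. Lipyanski [3]. They identify the transcendence degree of the image with an internally defined number by eliminating variables one at a time. When every specialization of a variable to a constant loses too much, they substitute a large power of another variable instead. Their substitution controls the dimension of the image. We show that, after Nagata's normalizing change of coordinates, a difference of *two* large powers controls every point of the image. The estimate behind this is the logarithmic derivative argument of Stothers and Mason [17].

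## 2. On the rank of a polynomial map

**2.1. Rank and number of parameters.** A variety is a reduced separated scheme of finite type over $K$. In Sections 2 and 3, points are taken over the algebraic closure $\bar K$, while morphisms are defined over $K$. We attach two numbers to a morphism $f:\mathbf A^N\to X$.

**Definition 2.1.** The *rank* $\operatorname{rk}f$ is the dimension of the closure of $\operatorname{Im}f$.

For a map $\mathbf A^N\to\mathbf A^N$ this is the rank, in the sense of [3], of the corresponding endomorphism of $K[x_1,\dots,x_N]$.

**Definition 2.2.** The *number of parameters* $\operatorname{par}f$ is the least $m$ for which there is a morphism $g:\mathbf A^m\to\mathbf A^N$ with $\operatorname{Im}(fg)=\operatorname{Im}f$.

**Proposition 2.3.** *For every $f$ we have $\operatorname{par}f=\operatorname{rk}f$.*

The inequality $\operatorname{par}f\ge\operatorname{rk}f$ is clear. The opposite one requires several lemmas. Two examples show why the simplest substitutions do not suffice.

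**Example 2.4.** The map
$$f(x,y,z)=\bigl(z,\;zx+(z^2-1)y\bigr)$$
from $\mathbf A^3$ to $\mathbf A^2$ is surjective, but its restriction to a plane $\alpha x+\beta y+\gamma z=\delta$ never is. If $\alpha=\beta=0$, then $z$ is constant on the plane. Otherwise choose $c$ with $\alpha(c^2-1)=\beta c$. Then $f$ is constant on the line where the plane meets $z=c$.

**Example 2.5.** The map $f=(x_3,x_1x_2)$ is surjective. The substitution $x_3\to x_1^r$, $r\ge1$, of the kind used in [3], preserves its rank but loses the point $(0,1)$.

**2.2. Large powers on a curve.** Let $C$ be a smooth irreducible projective curve over $\bar K$ of genus at most $g$. The degree of a rational function on $C$ is its number of poles, counted with multiplicity. A non-zero differential has at most $2g-2$ more zeros than poles.

**Lemma 2.6.** *Let $u,v$ be functions of degree at most $D$ on $C$, with $du\ne0$ or $dv\neq0$. If $c>4D+2g+1$ and $c\ne0$ in $K$, then $d(u+v^c)\ne0$.*

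*Proof.* This is clear if $dv=0$. Suppose that $dv\ne0$ and $du=-cv^{c-1}dv$. Each of $du$, $dv$ has at most $2D$ poles, and hence at most $2D+2g$ zeros, counted with multiplicity. So $du/dv$ has at most $4D+2g$ zeros. But $v$ is not constant, so $v^{c-1}$ has at least $c-1$ zeros. This is a contradiction. □

**Lemma 2.7.** *Let $u,v$ be functions of degree at most $D$ on $C$, with $du\neq0$ and $v$ non-constant. Let $a>D$, and if $\operatorname{char}K=p>0$, let $p$ divide $a$. Then $u-v^a$ has at least $a-13D-4g$ simple zeros.*

*Proof.* Put $\rho=v^a/u$. Then $\deg\rho\ge a-D>0$. The differential
$$\omega=\frac{d\rho}{\rho}=a\,\frac{dv}{v}-\frac{du}{u}$$
is non-zero. In characteristic $0$ this holds because $\rho$ is not constant, and in characteristic $p$ because $\omega=-du/u$.

Let $\Sigma$ be the set of zeros and poles of $u$ and $v$, so that $|\Sigma|\le4D$. The poles of $\omega$ are simple and lie in $\Sigma$. Hence $\omega$ has at most $4D+2g$ zeros, counted with multiplicity.

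At a zero of $\rho-1$ of multiplicity $m$, the order of $\omega$ is at least $m-1$. Since $m\le2(m-1)$ for $m\ge2$, the multiple zeros of $\rho-1$ have total multiplicity at most $8D+4g$. Thus $\rho-1$ has at least $a-9D-4g$ simple zeros, and at least $a-13D-4g$ of them lie outside $\Sigma$. Each of these is a simple zero of $u-v^a=u(1-\rho)$. □

These lemmas give one hypersurface which meets all curves of bounded degree.

**Assertion 2.8.** *Let $N\ge2$ and $D\ge1$. There are positive integers $c_2,\dots,c_N,b,a$, depending only on $N$, $D$ and $\operatorname{char}K$, such that the polynomials*
$$w=x_1+x_2^{c_2}+\dots+x_N^{c_N},\qquad \Phi=x_N+w^b-w^a\tag{2.1}$$
*have the following property. Let $\Gamma\subset\mathbf A^N_{\bar K}$ be an irreducible curve of degree at most $D$, and let $h$ be a polynomial of degree at most $D$ which does not vanish identically on $\Gamma$. Then there are a point $P\in\Gamma$ and a tangent vector $\xi$ to $\Gamma$ at $P$ with*
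$$\Phi(P)=0,\qquad h(P)\ne0,\qquad d_P\Phi(\xi)\ne0 .$$

*Proof.* Let $C$ be the smooth projective model of $\Gamma$. Its genus is at most $D^2$, and a polynomial of degree $e$ defines on $C$ a function of degree at most $eD$. All the choices below use only these two bounds, so they do not depend on $\Gamma$.

Put $w_1=x_1$ and $w_j=w_{j-1}+x_j^{c_j}$. Choose $c_2,\dots,c_N$ successively so that Lemma 2.6 applies to $u=w_{j-1}$ and $v=x_j$. By induction, $dw_j\ne0$ on $C$ whenever one of $dx_1,\dots,dx_j$ is non-zero. The coordinates generate the function field of $C$, so some $dx_i$ is non-zero. Hence $dw\ne0$ for $w=w_N$.

By Lemma 2.6 again, choose $b$ so that $d(x_N+w^b)\neq0$. By Lemma 2.7, applied to $u=x_N+w^b$ and $v=w$, choose $a$ so that $\Phi$ has more than $D+D^2$ simple zeros on $C$.

At most $D$ points of $C$ lie at infinity, and $h$ has at most $D^2$ zeros on $C$. Therefore some simple zero $\tilde P$ of $\Phi$ lies over a point $P\in\Gamma$ with $h(P)\ne0$. Take for $\xi$ the image of a non-zero tangent vector to $C$ at $\tilde P$. □

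**Remark 2.9.** The tuple $(w,x_2,\dots,x_{N-1},\Phi)$ is obtained from $(x_1,\dots,x_N)$ by two elementary automorphisms with integer coefficients. So the hypersurface $H=\{\Phi=0\}$ is a coordinate hyperplane in the new coordinates, and $H\cong\mathbf A^{N-1}$. Restriction to $H$ is the substitution $x_N\to w^a-w^b$. No general position argument over $K$ is involved, so $K$ may be finite.

**2.3. Elimination of a variable.** We now apply Assertion 2.8 to curves in the fibres of $f$.

**Lemma 2.10.** *The degrees of the irreducible components of the fibres of $f:\mathbf A^N\to X$ are bounded.*

*Proof.* Cover $\mathbf A^N$ by finitely many principal open sets, each of which is mapped into an affine open subset of $X$. On one such set $\{Q\ne0\}$, after replacing $Q$ by a power, we can write $f=(P_1/Q,\dots,P_m/Q)$. A component of a fibre which meets this set is a component of a variety
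$$P_1-y_1Q=\dots=P_m-y_mQ=0 .$$
By Bézout's inequality [12, Example 12.3.1], its degree is at most $\delta^m$, where $\delta\ge1$ bounds the degrees of $Q$ and the $P_i$. □

**Assertion 2.21 of [3]** is not needed here; the corresponding step in our setting is the following.

**Assertion 2.11.** *Suppose that $N>\operatorname{rk}f\ge1$. For all sufficiently large $D$, the hypersurface $H=\{\Phi=0\}$ of Assertion 2.8 has these properties:*

1. *For every $x\in\mathbf A^N$ there is $P\in H$ such that $f(P)=f(x)$ and $\operatorname{rank}d_P(f|_H)\ge\operatorname{rank}d_xf$.*
2. *No irreducible component of a fibre of $f$ is contained in $H$.*

*Proof.* For $0\le r\le N$, the set $Z_r$ of points at which $df$ has rank less than $r$ is closed. Let $D$ bound the degrees in Lemma 2.10, and also the degrees of a finite system of equations for each $Z_r$.

Let $W$ be a component of a fibre, let $x\in W$, and put $r=\operatorname{rank}d_xf$. We have $\dim W\ge N-\operatorname{rk}f\ge1$. Cut $W$ by general hyperplanes through $x$, each time keeping a component through $x$. This gives an irreducible curve $\Gamma\subset W$ of degree at most $D$ which contains $x$. One of the equations $h$ of $Z_r$ does not vanish at $x$.

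Take $P$ and $\xi$ from Assertion 2.8. Then $P\in H$ and $f(P)=f(x)$. Also $\operatorname{rank}d_Pf\ge r$, because $h(P)\ne0$. Since $f$ is constant on $\Gamma$, we have $d_Pf(\xi)=0$. Since $d_P\Phi(\xi)\ne0$, we have
$$T_P\mathbf A^N=T_PH\oplus\bar K\xi .$$
Hence $d_P(f|_H)$ and $d_Pf$ have the same image, which proves (1). Finally, $\Phi$ does not vanish identically on $\Gamma$, which proves (2). □

**Proof of Proposition 2.3.** If $\operatorname{rk}f=0$, then $f$ is constant and there is nothing to prove. Suppose that $N>\operatorname{rk}f\ge1$. By Assertion 2.11, the restriction of $f$ to $H\cong\mathbf A^{N-1}$ has the same image, and therefore the same rank. After $N-\operatorname{rk}f$ such steps we reach an affine space of dimension $\operatorname{rk}f$. □

## 3. Images of affine spaces

**3.1. The main theorem.** The preceding proof gives the following more precise statement.

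**Theorem 3.1.** *Let $K$ be any field and let $f:\mathbf A^N\to X$ be a morphism of rank $d$. There is a tame automorphism $\alpha$ of $\mathbf A^N$, defined over the prime field, such that the restriction $f'$ of $f\alpha$ to the coordinate subspace $\mathbf A^d$ has these properties:*

1. *$\operatorname{Im}f'=\operatorname{Im}f$.*
2. *For every $x\in\mathbf A^N$ there is $x'\in\mathbf A^d$ with $f'(x')=f(x)$ and $\operatorname{rank}d_{x'}f'\ge\operatorname{rank}d_xf$.*
3. *If all non-empty fibres of $f$ have dimension $N-d$, then all fibres of $f'$ are finite.*

*Proof.* The case $d=0$ is trivial. Otherwise apply Assertion 2.11 successively $N-d$ times. By Remark 2.9, each step is restriction to a coordinate hyperplane after a tame automorphism over the prime field. A tame automorphism of a coordinate subspace extends to one of $\mathbf A^N$, so these automorphisms combine into $\alpha$.

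Part (1) of Assertion 2.11 gives (1) and (2). By part (2), each step lowers the dimension of every non-empty fibre, which gives (3). □

**Corollary 3.2.** *If a variety $X$ is the image of an affine space, then it is the image of $\mathbf A^{\dim X}$.*

In particular, this applies to all the varieties of [1] listed in the Introduction.

**3.2. Subelliptic varieties and open subsets of affine space.** A smooth variety $X$ is *subelliptic* if there are finitely many vector bundles $E_j\to X$ and morphisms $s_j:E_j\to X$ with two properties. Each $s_j$ is the identity on the zero section. At every $x\in X$, the images of the fibres $E_{j,x}$ under the differentials of the $s_j$ span $T_xX$.

**Corollary 3.3.** *Let $X$ be a smooth irreducible subelliptic complex variety of dimension $d$. There is a surjective morphism $\mathbf A^d\to X$ which is étale at some point of every fibre.*

*Proof.* By Kusakabe's theorem [16], there is a morphism $f:\mathbf A^{d+1}\to X$ such that every point of $X$ has a preimage at which $df$ is surjective. Apply Theorem 3.1(2). □

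This removes the compactness assumption from Forstnerič's theorem [11]. We next describe all open images of polynomial endomorphisms. The flows used in the proof are those of Gromov [13] and Winkelmann [18].

**Corollary 3.4.** *Let $K$ be algebraically closed and let $Z\subsetneq\mathbf A^n$ be closed. The set $U=\mathbf A^n\setminus Z$ is the image of a polynomial map $\mathbf A^n\to\mathbf A^n$ if and only if $Z$ is empty or has codimension at least two. In that case the map can be chosen with finite fibres.*

*Proof.* Suppose that $U=\operatorname{Im}f$ and that $Z$ contains a hypersurface $h=0$. Then $h\circ f$ has no zeros and is therefore constant. This is impossible, since $U$ is dense.

Conversely, we may assume that $Z\neq\emptyset$ and $\dim Z\le n-2$. Let $x\in U$. The projective line through $x$ in a general direction $e$ misses the projective closure of $Z$. So the projection along $e$ maps $Z$ onto a closed set which does not contain the image of $x$. Hence there is a polynomial $q$, constant along $e$, with $q|_Z=0$ and $q(x)\ne0$. The automorphisms
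$$z\mapsto z+t\,q(z)\,e,\qquad t\in K,$$
preserve $U$. By quasi-compactness, finitely many of the vector fields $qe$, say $m$ of them, span the tangent space at every point of $U$. Let $\Psi_t$, $t\in\mathbf A^m$, be the composition of their flows.

For each $x\in U$, the maps $t\mapsto\Psi_t(x)$ and $t\mapsto\Psi_t^{-1}(x)$ are submersive at $0$, and hence dominant. Fix $x_0\in U$. For any $y\in U$, the images of $t\mapsto\Psi_t(x_0)$ and $t\mapsto\Psi_t^{-1}(y)$ therefore meet. Since $n\ge2$, it follows that
$$f:\mathbf A^{mn}\to U,\qquad f(t^1,\dots,t^n)=\Psi_{t^n}\cdots\Psi_{t^1}(x_0),$$
is surjective.

Put $x_j=\Psi_{t^j}(x_{j-1})$. The map $f$ is submersive at $(t^1,\dots,t^n)$ as soon as $t\mapsto\Psi_t(x_{j-1})$ is submersive at $t^j$ for one index $j$. So at a critical point of $f$, each $t^j$ lies in a proper closed subset of $\mathbf A^m$ determined by $t^1,\dots,t^{j-1}$. The critical set thus has dimension at most $mn-n$.

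A component of a fibre either lies in the critical set or contains a point where $f$ is submersive. In both cases its dimension is at most $mn-n$, and hence equal to $mn-n$. Now apply Theorem 3.1(1) and (3). □

**Remark 3.5.** Let $\varphi$ be an endomorphism of rank $m$ of $K[x_1,\dots,x_n]$. Theorem 3.1 provides a base $z_1,\dots,z_n$ of this algebra with the following property. If $e$ is the idempotent which fixes $z_1,\dots,z_m$ and annihilates the other $z_i$, then $e\varphi$ and $\varphi$ define polynomial maps with the same image. This refines the embedding of a subalgebra of transcendence degree $m$ into $K[x_1,\dots,x_m]$ (see [7] and [3, Lemma 2.12]), which preserves only the closure of the image.

## 4. Images of real points

Over a field which is not algebraically closed, Theorem 3.1 says nothing about the image of the set of $K$-points. We now answer the corresponding question for $K=\mathbb R$. A map $\mathbb R^N\to\mathbb R^m$ is *regular* if its components are rational functions whose denominators have no real zeros.

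**Definition 4.1.** (cf. [8, 10]) For $S\subset\mathbb R^m$, let $p(S)$, respectively $r(S)$, be the least $N$ such that $S$ is the image of $\mathbb R^N$ under a polynomial, respectively regular, map. The value is $\infty$ if there is no such map.

A real fibre may be a single point, so it is not enough to meet curves in the fibres. Instead we pass a polynomial map through a whole prescribed subvariety. The empty set is given dimension $-1$.

**Lemma 4.2.** *Let $\operatorname{char}K=0$ and let $Y\subset\mathbf A^N$ be a closed subvariety of dimension at most $d$. There is a polynomial map $g:\mathbf A^{d+1}\to\mathbf A^N$ over $K$ such that $Y(L)\subset g(L^{d+1})$ for every field $L\supset K$.*

*Proof.* We use induction on $d$, the case $d=-1$ being trivial. If $\dim Y<d$, use the inductive hypothesis and ignore the last variable. Otherwise let $Y'$ be the union of the $d$-dimensional components of $Y$.

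By Noether normalization, $K[Y']$ is finite and torsion-free over a polynomial subalgebra $K[\xi]=K[\xi_1,\dots,\xi_d]$. The algebra $E=K[Y']\otimes_{K[\xi]}K(\xi)$ is a product of finite separable extensions of the infinite field $K(\xi)$. So it is generated by one element $\sigma$. After clearing denominators and adding a constant, we may assume that $\sigma\in K[Y']$ and that $\sigma$ is invertible in $E$.

Write $x=(x_1,\dots,x_d)$. It follows that there are polynomials
$$F(x,s)=F_0(x)+sF_1(x,s),\qquad Q(x),\qquad P(x,s)=(P_1,\dots,P_N),$$
with $F_0\ne0$ and $Q\ne0$, such that for all $y\in Y'$
$$F(\xi(y),\sigma(y))=0,\qquad Q(\xi(y))\,y=P(\xi(y),\sigma(y)).\tag{4.1}$$
Substitute $s=QF_0u$ and put $G(x,u)=F_1(x,QF_0u)$. Then
$$F(x,QF_0u)=F_0\,(1+QuG).\tag{4.2}$$

Let $Y''$ be the union of the remaining components of $Y$ and the zero set of $(QF_0)(\xi)$ on $Y'$. Then $\dim Y''\le d-1$. Take $g':\mathbf A^d\to\mathbf A^N$ for $Y''$ from the inductive hypothesis, and define
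$$g(x,u)=(1+QuG)\,g'(x)-uG\,P(x,QF_0u).$$
Since $g(x,0)=g'(x)$, the image of $L^{d+1}$ contains $Y''(L)$.

Now let $y\in Y(L)\setminus Y''(L)$. Put $x=\xi(y)$ and $u=\sigma(y)/(QF_0)(x)$, which lie in $L^d$ and $L$ respectively. By (4.1) and (4.2), $1+QuG=0$ at $(x,u)$, so $-uG=1/Q$ there. Therefore
$$g(x,u)=P(x,\sigma(y))/Q(x)=y. \qquad\square$$

**Theorem 4.3.** *Let $f:\mathbb R^N\to\mathbb R^m$ be a polynomial or regular map whose image $S$ has dimension $d$. There is a polynomial map $g:\mathbb R^{d+1}\to\mathbb R^N$ with $f(g(\mathbb R^{d+1}))=S$. Consequently each of $p(S)$ and $r(S)$, when finite, equals $\dim S$ or $\dim S+1$.*

*Proof.* By semialgebraic choice [6, Chapter 6, §1], there is a semialgebraic map $\tau:S\to\mathbb R^N$, not necessarily continuous, with $f\tau=\mathrm{id}_S$. Semialgebraic bijections preserve dimension, and a semialgebraic set has the dimension of its Zariski closure [4, §2.8]. So the Zariski closure $Y$ of $\tau(S)$ has dimension $d$.

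Take $g$ from Lemma 4.2. Its real image contains $\tau(S)$, so $fg$ maps $\mathbb R^{d+1}$ onto $S$. The map $fg$ is polynomial or regular along with $f$. □

The bound cannot be improved in any dimension. The obstruction we use is the ruledness of the set of points over which a map is not proper; compare [14] and [10].

**Proposition 4.5.** *For $d\ge1$, the set*
$$S_d=\Bigl\{(x,y)\in\mathbb R^{d-1}\times\mathbb R\;:\;y>-3\sum_{i=1}^{d-1}(x_i^3+1)^{4/3}\Bigr\}$$
*satisfies $p(S_d)=r(S_d)=d+1$.*

*Proof.* The polynomial $(uv-1)^2+u^2$ has image $(0,\infty)$. The minimum of $t^4-4ct$ over $t\in\mathbb R$ is $-3c^{4/3}$. Hence $S_d$ is the image of the polynomial map
$$(x,t,u,v)\mapsto\Bigl(x,\ \sum_i\bigl(t_i^4-4(x_i^3+1)t_i\bigr)+(uv-1)^2+u^2\Bigr).$$
By Theorem 4.3, $r(S_d)\le p(S_d)\le d+1$. It remains to exclude a regular map $f$ of $\mathbb R^d$ onto $S_d$.

Let $d=1$, so that $S_1=(0,\infty)$. Since $f$ does not attain its infimum $0$, it tends to $0$ at one end of the line. Being rational, it does so at both ends, and is therefore bounded. This is a contradiction.

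Let $d\ge2$, and let $E$ be the curve $t^3=x^3+1$, which has genus one. The complex Zariski closure $B$ of the boundary of $S_d$ is the closure of the image of
$$E^{d-1}\to\mathbf A^d,\qquad (x_i,t_i)_i\mapsto\Bigl(x,\,-3\sum_i(x_i^3+1)t_i\Bigr).$$
The function field of $E^{d-1}$ is Galois over $\mathbb C(x)$, with group $\mu_3^{d-1}$ acting by scaling the $t_i$. No non-trivial element of this group fixes $\sum_i(x_i^3+1)t_i$. So this element generates the extension, and $B$ is birational to an abelian variety of dimension $d-1$.

Regard $f$ as a rational self-map of $\mathbf P^d_{\mathbb C}$. By Hironaka's theorem [5], there is a composition $\pi$ of blow-ups with smooth centres, which is an isomorphism over the domain of $f$, such that $\tilde f=f\pi$ is a morphism. Let $\Delta$ be the preimage under $\pi$ of the hyperplane at infinity. Each component of $\Delta$ is the strict transform of that hyperplane or of an exceptional divisor. So each is a ruled variety of dimension $d-1$.

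A boundary point $z$ of $S_d$ does not belong to $S_d$. Thus $z=\lim f(a_k)$ for a sequence $a_k\in\mathbb R^d$ tending to infinity. By compactness, $z\in\tilde f(\Delta)$. Hence $B\subset\tilde f(\Delta)$, and some component of $\Delta$ dominates $B$ by a generically finite map. But every rational map from a ruled variety to an abelian variety contracts the ruling. This is a contradiction. □

The sets $S_d$ need the extra parameter because of a boundary which is approached but not attained. This suggests the following question.

**Problem 4.6.** *Let $S$ be a closed polynomial image of a Euclidean space. Is $p(S)=\dim S$?*
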